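\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ty}{\mathsf}
\DeclareMathOperator{\LG}{LGr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Invariant PDEs over homogeneous contact manifolds]{A sharp degree bound for invariant 2nd order PDEs over all homogeneous contact manifolds of simple Lie groups}
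\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky, Gutt, Manno and Moreno found the lowest degree, in the minors of the Hessian, of an invariant second order PDE over the adjoint variety of a complex simple Lie group $G$. We remove their compactness hypothesis. Every other homogeneous contact manifold of $G$ carries an invariant second order PDE of degree at most two, and this bound is sharp. Thus projective space, under the symplectic group, is the only case without an invariant equation, and degrees three and four are needed only for the adjoint varieties of types $\ty G_2$, $\ty B$ and $\ty F_4$. We also show that the adjoint varieties of type $\ty E$ carry irreducible invariant equations of degree three.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} homogeneous contact manifolds, nilpotent orbits, Lagrangian Grassmannian, second order PDEs, invariant theory

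\medskip\noindent\textbf{MSC 2020:} 58J70, 53D10, 17B08, 13A50

\section{Introduction}

\subsection{Starting point}
Let a Lie group $G$ act transitively on a contact manifold $M$. Does $G$ preserve a scalar second order PDE over $M$, and how simple can that equation be? Alekseevsky, Gutt, Manno and Moreno \cite{AGMM} answered this for $G$ complex simple and $M$ compact. Compactness leaves one manifold for each group, the adjoint variety. Without it, every non-zero nilpotent orbit gives a homogeneous contact manifold, and further ones lie over non-nilpotent orbits. The present paper treats all of them.

\subsection{Context}
Homogeneous contact manifolds were described in terms of coadjoint orbits by Alekseevsky \cite{Al}; see also \cite{AG,Be}. D.~The \cite{The} constructed an invariant equation over every adjoint variety not of type $\ty C$. Its degree is usually far above the minimum determined in \cite[Theorem 1]{AGMM}. In the non-compact case, the closest work we know is \cite{AMM}, which studies invariant Monge--Amp\`ere equations over certain semisimple orbits. For a general orbit the stabiliser is not reductive, and we know of no earlier general existence theorem.

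\subsection{The degree of a 2nd order PDE}
We use the definitions of \cite{AGMM} and work in the holomorphic category. Let $(M,\CC)$ be a connected contact manifold of dimension $2n+1\ge3$, and let $M^{(1)}\to M$ be the bundle of Lagrangian Grassmannians $\LG(\CC_m)$. A \emph{second order PDE} is an effective divisor on $M^{(1)}$. It has \emph{degree} $d\ge1$ if it is cut out on each fibre by a non-zero section of $\OO(d)$, where $\OO(1)$ is the Pl\"ucker line bundle. In Darboux coordinates such an equation is a polynomial of degree $d$ in the minors of $(u_{ij})$. We write $d(M,G)$ for the least degree of a $G$-invariant equation, and put $d(M,G)=\infty$ if there is none.

\subsection{A first look at the results}
We prove that $d(M,G)\le2$ as soon as $M$ is not an adjoint variety. No assumption is made on the stabiliser, which may be disconnected. The argument also gives the quadric equations in type $\ty E$, whose existence was established in \cite{AGMM} by computer. We obtain the optimal uniform bound, but we do not decide for every $M$ whether the value is $1$ or $2$.

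\subsection{Plan of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:pre} develops ways of producing invariant quadrics on a Lagrangian Grassmannian, and Section \ref{sec:proof} applies them to all adjoint orbits. Section \ref{sec:further} proves sharpness and two additional results. Section \ref{sec:pde} gives a formula for one of the equations.

\section{Description of main results and methods}\label{sec:main}

\subsection{Basic constructions and results}
Let $G$ be a connected complex simple Lie group, with Lie algebra $\g$ and Killing form $(\cdot,\cdot)$. Its \emph{adjoint variety} is the closed orbit in $\PP\g$, that is, the projectivised minimal nilpotent orbit. Type $\ty B$ means $\ty B_\ell$ with $\ell\ge3$, and type $\ty C$ in the table means $\ty C_\ell$ with $\ell\ge2$.

\begin{theorem}\label{thm:main}
Let $G$ act transitively by contact transformations on $M$, with $\dim M\ge3$. If $M$ is not the adjoint variety, then it carries a $G$-invariant second order PDE of degree at most $2$. Hence $d(M,G)$ is as follows.
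\begin{center}\fbox{\begin{tabular}{r|ccccccc|c}
 &\multicolumn{7}{c|}{\normalfont adjoint variety of type}&{\normalfont any other $M$}\\
 &$\ty A$&$\ty B$&$\ty C$&$\ty D$&$\ty E$&$\ty F_4$&$\ty G_2$&\\ \hline
$d(M,G)$&$1$&$4$&$\infty$&$2$&$2$&$4$&$3$&$1$ {\normalfont or} $2$
\end{tabular}}\end{center}
Both values in the last column occur.
\end{theorem}

The entries for adjoint varieties are those of \cite[Theorem 1 and Remark 1]{AGMM}. The last column is new.

\subsection{Further constructions and additional results}
It is easy to write down invariant sections of $\OO(2)$ by averaging. The difficulty is to show that they do not vanish on the whole Lagrangian Grassmannian. Our main device is to choose a real structure for which the average is an integral of squares. This idea is familiar in invariant theory, see for instance \cite{BCI}. We combine it with symplectic reduction and with a lemma on products of averages. It also yields the following two statements.

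\begin{proposition}\label{pro:any}
Let $M=G/H$ be a homogeneous contact manifold of an arbitrary complex Lie group $G$. Suppose that $H$ is connected and that its Levi subalgebra has no simple factor of type $\ty C_r$, $r\ge1$. Then $d(M,G)\le2$.
\end{proposition}

\begin{proposition}\label{pro:cubic}
The adjoint varieties of types $\ty E_6,\ty E_7,\ty E_8$ carry irreducible invariant equations of degree $3$. Consequently the degrees of their invariant divisors are exactly the integers $d\ge2$.
\end{proposition}

\section{Prerequisites}\label{sec:pre}

\subsection{The contact hyperplane}
For $x\in\g\setminus\{0\}$, let $G_x\subset G_{[x]}$ be the stabilisers of $x$ and of $\C x$ in the adjoint group. Put
\[
V(x)=x^\perp/(x^\perp\cap\g_{[x]}),\qquad \omega(\xi,\eta)=(x,[\xi,\eta]).
\]
The radical of $\omega$ on $x^\perp$ consists of the $\xi$ with $[x,\xi]\in\C x$, so $V(x)$ is symplectic. The group $G_x$ preserves $\omega$, and $G_{[x]}$ preserves it up to scale. The next lemma is standard \cite{Al,AG}.

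\begin{lemma}\label{lem:model}
Let $M=G/H$ be a homogeneous contact manifold with origin $o$. There is an $x\neq0$ such that $\CC_o=V(x)$, with $H$ acting through $G_{[x]}$. If $x$ is nilpotent, then $M$ covers the orbit of $[x]$ in $\PP\g$. Otherwise $V(x)=\g/\g_x$.
\end{lemma}
\begin{proof}
The preimage of $\CC_o$ in $\g$ is an $H$-stable hyperplane $x^\perp$, on which the Levi form is proportional to $\omega$. Non-degeneracy means $\mathfrak h=x^\perp\cap\g_{[x]}$. If $x$ belongs to an $\mathfrak{sl}_2$-triple $(x,h,f)$, then $\g_{[x]}=\C h\oplus\g_x\subset x^\perp$. If $x$ is not nilpotent, then $x\notin[\g,x]=\g_x^\perp$, so $\g_{[x]}=\g_x\not\subset x^\perp$.
\end{proof}

\subsection{Quadrics on isotropic Grassmannians}
Let a group $H$ act on a symplectic space $(V,\omega)$ of dimension $2n$, preserving $\omega$. For $0\le j\le n$, let $\Q^j(V)\subset\Lambda(V\oplus V)$ be the span of the lines $\det(I\oplus I)$, where $I$ is isotropic of dimension $n-j$. This is the irreducible $\Sp(V)$-module whose highest weight is twice the $(n-j)$-th fundamental weight. It is self-dual, so by the Borel--Weil theorem it is also the space of sections of $\OO(2)$ on the variety of such $I$. We use both descriptions. For $j=0$, the value of $w$ at a Lagrangian $L$ is $w\wedge\det(L\oplus L)$.

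\begin{definition}
$\Sigma(V)$ is the set of those $j$ for which $\Q^j(V)^H\ne0$.
\end{definition}

We always have $n\in\Sigma(V)$, and our aim is to show that $0\in\Sigma(V)$. If $H$ is reductive, then $V$ is an orthogonal sum of irreducible symplectic modules and of modules $A\oplus A^*$. In that case $\omega$ is determined up to isomorphism by the module, and we need not specify it.

\begin{lemma}\label{lem:rules}\
\begin{enumerate}
\item If $I\subset V$ is isotropic and $H$-stable, and $H$ acts on $\det I$ by signs, then $\Sigma(I^\perp/I)\subset\Sigma(V)$.
\item Let $N\in\spp(V)$ and $k\le\min(n,\rk N)$. The determinant of the symmetric form $\omega(N\cdot,\cdot)$ does not vanish on all isotropic $k$-planes. Hence $n-k\in\Sigma(V)$ if $N$ is $H$-invariant. In particular $\Sigma(A\oplus A^*)=\{0,\dots,\dim A\}$.
\item If $j_i\in\Sigma(V_i)$, then $j_1+j_2\in\Sigma(V_1\oplus V_2)$. If moreover $j_1=j_2$, then $0\in\Sigma(V_1\oplus V_2)$.
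\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiplication by $\det(I\oplus I)$ embeds $\Q^j(I^\perp/I)$ in $\Q^j(V)$.

(2) We use induction on $k$. For $k\ge1$ choose $v$ with $\omega(Nv,v)\ne0$, and with $v\notin(\ker N)^\perp$ if $\ker N\ne0$. The symplectic subspace $\langle v,Nv\rangle^\perp$ is orthogonal to $v$ for both forms. On it the symmetric form has rank $\rk N-1$ if $\ker N\ne0$, and rank at least $2n-3$ otherwise. It therefore contains a suitable $(k-1)$-plane, to which we add $v$. For $A\oplus A^*$ take $N=1\oplus(-1)$.

(3) The wedge product embeds $\Q^{j_1}(V_1)\otimes\Q^{j_2}(V_2)$ in $\Q^{j_1+j_2}(V_1\oplus V_2)$. Now let $j_1=j_2=j$, and choose isotropic $I_i\subset V_i$ such that $\bar V_i=I_i^\perp/I_i$ has dimension $2j$. The section $L\mapsto\det(\omega_{\bar V_1}|_L)$ on $\LG(\bar V_1\oplus\bar V_2)$ is invariant under $\Sp(\bar V_1)\times\Sp(\bar V_2)$. It is non-zero at the graph of an anti-symplectic isomorphism. The embedding in (1) turns it into a highest weight vector for $\Sp(V_1)\times\Sp(V_2)$, which generates a copy of $\Q^j(V_1)\otimes\Q^j(V_2)$ in $\Q^0(V_1\oplus V_2)$.
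\end{proof}

\subsection{Non-vanishing of averages}
The \emph{average} of a vector in a module of a reductive group is its projection to the invariants.

\begin{lemma}\label{lem:split}
Let $H$ be connected and reductive, with no simple factor of type $\ty C_r$, $r\ge1$. Then $0\in\Sigma(V)$ for every symplectic $H$-module $V$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rules} we may assume that $V$ is irreducible, and then that $H$ is semisimple and simply connected. Both $V$ and $\omega$ are defined over $\R$ for the split form $H_\R$. By the hypothesis on the factors, a maximal compact subgroup $K\subset H_\R$ is connected and semisimple. Let $\fa$ be a split Cartan subalgebra orthogonal to the Lie algebra of $K$.

The Cartan involution of $H_\R$ extends to one of $\Sp(V_\R)$ \cite{Mo}. So there is a real symplectic basis $p_k,q_k$, of $\fa$-weights $\pm\mu_k$, with two properties. The group $K$ preserves the Lagrangian $L_0=\langle p_k+iq_k\rangle$, and the compact form $H_c=K\exp(i\fa)K$ is unitary when the basis is declared orthonormal. A unit vector $\nu\in\det L_0$ is fixed by the semisimple group $K$. For $g=k_1\exp(iX)k_2$ we get
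\[
\langle g\nu,\nu\rangle=\prod_k\cos\mu_k(X)\in\R .
\]
Hence $\int_{H_c}\langle g\nu,\nu\rangle^2dg>0$, and $\nu\otimes\nu\in\Q^0(V)$ has non-zero average.
\end{proof}

Let $Y$ carry a non-degenerate symmetric or skew form. Write $\Gamma(Y)$ for its full isometry group, $J(Y)$ for its self-adjoint operators, and $J_0(Y)$ for the traceless ones. For fixed $p,q\ge0$ put
\[
\T(Y)=\Lambda\bigl(Y^{\oplus p}\oplus J(Y)^{\oplus q}\bigr).
\]
The dual exterior algebra is generated by the anticommuting entries of $p$ vectors $\psi_a$ and $q$ matrices $X_i$. By the multilinear first fundamental theorem \cite{Pr}, its $\Gamma(Y)$-invariants are generated by the \emph{words}
\[
\tr(X_{i_1}\cdots X_{i_k})\quad(k\ge1),\qquad \langle\psi_a,X_{i_1}\cdots X_{i_k}\psi_b\rangle\quad(k\ge0).
\]
A word has the parity of $k$. Thus $w\in\T(Y)$ has non-zero average exactly when some product of words is non-zero on it. We call $w$ \emph{regular} if some product of \emph{even} words is non-zero on it. For instance, a non-zero invariant in $\Lambda(Y^{\oplus p})$ is regular.

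\begin{lemma}\label{lem:glue}
Let $Y=Y_1\oplus\dots\oplus Y_s$ be an orthogonal sum, and let $w_i\in\T(Y_i)$ be even elements. If $w_1$ has non-zero average and $w_2,\dots,w_s$ are regular, then $w_1\wedge\dots\wedge w_s$ has non-zero $\Gamma(Y)$-average.
\end{lemma}
\begin{proof}
Only finitely many words $\gamma$ are non-zero. Take supercommuting variables $\tau_\gamma$ of the same parities, and put $\hat w=\langle\exp\sum\tau_\gamma\gamma,w\rangle$. Then $w$ has non-zero average if and only if $\hat w\ne0$. On block diagonal matrices, each word is the sum of the corresponding words of the blocks. So the product of the $w_i$ is sent to $\hat w_1\cdots\hat w_s$.

If $w_i$ is regular, then $\hat w_i$ stays non-zero when all odd variables are set to zero. Such an element is not a zero divisor, as one sees from the terms of lowest degree in the odd variables.
\end{proof}

For an orthogonal space $E$, we denote by $E_{[\lambda]}\subset E^{\otimes|\lambda|}$ the irreducible $\Or(E)$-module of traceless tensors of shape $\lambda$.

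\begin{lemma}\label{lem:tensor}
Let $F$ be symplectic of dimension $2m$, let $E$ be orthogonal of dimension $a$, and let $H=\Sp(F)\times\Or(E)$.
\begin{enumerate}
\item $am-2k\in\Sigma(F\otimes E)$ for $0\le k\le m\lfloor a/2\rfloor$. The least of these numbers is $0$ for even $a$, and $m$ for odd $a$.
\item If $m$ is even and $a\ge2$, then $0\in\Sigma(F\otimes E)$.
\item Let $m$ and $a\ge3$ be odd. Then $\Q^0(F\otimes E)^{\Sp(F)}$ contains $E_{[3,1]}$ if $m=1$, and $E_{[1,1]}=\so(E)$ if $m\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the real structure given by a symplectic basis $p_i,q_i$ of $F$ and an orthonormal basis $e_l$ of $E$. An operator $y$ on $E$ defines the $\Sp(F)$-invariant bilinear form $\omega_y=\omega(y\,\cdot,\cdot)$.

(1) For real symmetric $y$ the form $\omega_y$ is real and skew. Integrate $I\mapsto\det(\omega_y|_I)$ over such $y$ with a Gaussian weight, to get an invariant section of $\OO(2)$. Let $I$ be spanned by $k$ of the pairs $p_i\otimes e_{2l-1}$, $q_i\otimes e_{2l}$. There the integrand is non-negative, and it is positive when $y$ swaps each $e_{2l-1}$ with $e_{2l}$.

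(2) For $N\in\so(E)$ put $D_N(L)=\det(\omega_N|_L)$. By Lemma \ref{lem:rules}(2), there is a real Lagrangian $L_1\subset\C^2\otimes E$ for which the real polynomial $N\mapsto D_N(L_1)$ is non-zero. Since $D_N(L_1^{\oplus m})=D_N(L_1)^m$, the Gaussian integral of $D_N$ over real $N$ is non-zero.

(3) First let $a=3$. Take $L_1=\langle\xi_l\otimes e_l\rangle$ with pairwise independent $\xi_l\in\C^2$. Then $D_N(L_1)$ is a non-zero multiple of the harmonic cubic $N_{12}N_{23}N_{31}$. Taking direct sums of rotated copies of $L_1$, we see that the span of the functions $N\mapsto D_N(L)$ contains all products of $m$ harmonic cubics.

Consider the equivariant map $f\mapsto\int_{S^2}f(N)D_N\,dN$. For $m=1$ it is non-zero on harmonic cubics. For odd $m\ge3$ it is non-zero on linear forms, because the Legendre polynomials satisfy $\int P_3^mP_1>0$. Indeed, their products expand with non-negative coefficients, $P_3^2$ contains $P_0$ and $P_2$, and $P_3P_1$ contains $P_2$. As $-1\in\Or(E)$ acts trivially, the two modules obtained are $E_{[3,1]}$ and $E_{[1,1]}$.

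In general write $E=E'\oplus E''$ with $\dim E'=3$. We have found a non-zero invariant $w_1\in\Q^0(F\otimes E')\otimes E'_{[\lambda]}$, and (1) gives one, $w_2$, in $\Q^0(F\otimes E'')$. Apply Lemma \ref{lem:glue} with $Y=E$, $p=4m+|\lambda|$ and $q=0$. The average of $w_1\wedge w_2$ is a non-zero $H$-invariant in $\Q^0(F\otimes E)\otimes E_{[\lambda]}$.
\end{proof}

\subsection{The grading of a nilpotent element}\label{ss:nil}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, $\g=\bigoplus\g_i$ the grading by $\ad h$, and $\mathbb O$ the orbit of $e$. Then $G_e=C\ltimes U$, where $C$ is the reductive centraliser of the triple and $U$ has Lie algebra $\g_e\cap\g_{>0}$ \cite{CM}. The space $V(e)$ is graded, and $\omega$ pairs the degrees $i$ and $-2-i$. Put
\[
A=\g_e\cap\g_1,\qquad n'=\tfrac12\dim\g_3+\sum_{i\ge4}\dim\g_i .
\]
The next lemma, in which $H=G_e$, holds equally for the centraliser of $e$ in a general linear, orthogonal or symplectic group, and for identity components.

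\begin{lemma}\label{lem:nil}\
\begin{enumerate}
\item $\Sigma(\g_{-1})\subset\Sigma(V(e))\subset\Sigma(\g/\g_e)$, where $G_e$ acts on $\g_{-1}$ through $C$.
\item The inequalities $2\dim U\le\dim\mathbb O$ and $\dim A\le2n'$ are equivalent, and they imply $0\in\Sigma(V(e))$.
\item If $\g_4\ne0$ and $\Sigma(A)$ contains $n'$ or $n'-1$, then $0\in\Sigma(V(e))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isotropic subspaces used below are sums of multiplicity spaces of the triple, up to trivial summands. They are therefore self-dual $C$-modules, and Lemma \ref{lem:rules}(1) applies to them. For (1), reduce $V(e)$ by its part of non-negative degree, and reduce $\g/\g_e$ by the line of $h$.

The operator $\ad e$ induces an invariant $N\in\spp(V(e))$. It has one Jordan block of size $j$ for each $\mathfrak{sl}_2$-summand of highest weight $j\ge1$ in $\langle e,h,f\rangle^\perp$. Counting blocks gives
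\[
\rk N-n=\tfrac12\dim\mathbb O-\dim U=n'-\tfrac12\dim A ,
\]
so (2) follows from Lemma \ref{lem:rules}(2).

For (3) take $I=\ker N\cap\im N$. Then $I^\perp/I$ is the orthogonal sum of $\ker N/I\simeq A$, on which $U$ acts trivially, and of $\im N/I$, which has dimension $2n'$. If $\g_4\ne0$, then $N$ is non-zero on the latter, so $n',n'-1\in\Sigma(\im N/I)$. Now use Lemma \ref{lem:rules}(3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reformulation}
By Lemma \ref{lem:model}, a $G_{[x]}$-stable line in $\Q^0(V(x))$ defines an invariant divisor of degree $2$ on $M^{(1)}=G\times^H\LG(V(x))$. If $x$ is a minimal nilpotent element, then $M$ is the adjoint variety, since the latter is simply connected. The bound in Theorem \ref{thm:main} therefore follows from the next statement.

\begin{theorem}\label{thm:alg}
Let $x\in\g\setminus\{0\}$. Unless $x$ is a minimal nilpotent element and $\g$ has type $\ty B$, $\ty C$, $\ty F_4$ or $\ty G_2$, the space $\Q^0(V(x))$ contains a $G_{[x]}$-stable line.
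\end{theorem}

Since $G_{[x]}/G_x$ is abelian, it suffices to prove that $0\in\Sigma(V(x))$ for the group $G_x$. For nilpotent $x$ we have $G_{[x]}=G_x\exp(\C h)$, and $h$ commutes with $C$. If $C/C^\circ$ is abelian, it is then enough to treat the identity component $G_x^\circ$.

\subsection{Strategy}
We begin with nilpotent elements. Large orbits are covered by Lemma \ref{lem:nil}(2) and (3). For most small orbits the quadric already exists on the $C$-module $\g_{-1}$. This can fail, for instance for the Jordan type $(2^{2r},1)$ in $\so_{4r+1}$, where $C$ is transitive on $\LG(\g_{-1})$. In such cases we construct $U$-invariants first and average them afterwards. Non-nilpotent elements are reduced to nilpotent ones at the end.

\subsection{Nilpotent elements in types $\ty A$, $\ty B$, $\ty C$ and $\ty D$}\label{ss:class}
Let $W=\bigoplus W_k$ be the standard module, graded by $h$. In type $\ty A$, the maps from even to odd weights and the maps from odd to even weights give complementary $C$-stable Lagrangians in $\g_{-1}$. Hence $0\in\Sigma(\g_{-1})$ by Lemma \ref{lem:rules}(2). The other classical types are covered by the following proposition, in which $\g$ need not be simple.

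\begin{proposition}\label{pro:class}
Let $e\ne0$ be nilpotent in $\g=\so(W)$ or $\spp(W)$. Exclude the Jordan types $(2^2,1^t)$, $t$ odd, in $\so(W)$, and $(2,1^{2t})$, $t\ge1$, in $\spp(W)$. Then $0\in\Sigma(V(e))$ for the centraliser of $e$ in $\Gamma(W)$.
\end{proposition}

Let $M_i$ be the multiplicity space of Jordan blocks of size $i$, with $M_0=0$. Then $C=\prod\Gamma(M_i)$. The space $M_i$ is symplectic for even $i$ in $\so(W)$ and for odd $i$ in $\spp(W)$, and it is orthogonal otherwise \cite{CM}. We identify $\g$ with $\Lambda^2W$ or $S^2W$.

\smallskip\noindent\emph{Case 1: some block has even size at least $4$.}
Then $W_1,W_3\ne0$. From $W_3W_0\subset\g_3$ and $W_3W_1\subset\g_4$ we get $\g_4\ne0$ and
\[
2n'\ge\dim W_0+\dim W_1=\sum_i\dim M_i .
\]
By the Clebsch--Gordan rule, $A=\bigoplus M_j\otimes(M_{j-1}\oplus M_{j+1})$, summed over the symplectic $M_j$. By Lemmas \ref{lem:tensor}(1) and \ref{lem:rules}(3), $\Sigma(A)$ contains a progression of step $2$ from $\frac12\dim A$ down to a number at most $\frac12\sum\dim M_j\le n'$. So either $\dim A\le2n'$, or $\Sigma(A)$ contains $n'$ or $n'-1$. Lemma \ref{lem:nil} applies in both cases.

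\smallskip\noindent\emph{Case 2: all even blocks have size $2$, and $e^2\ne0$.}
The only odd weight spaces are $W_{\pm1}\simeq M_2$. Also $W_2\ne0$ and $W_0=M_1\oplus eW_{-2}$. Therefore
\[
\g_{-1}\simeq(M_1\otimes M_2)\oplus(W_2\otimes M_2)\oplus(W_2\otimes M_2)^* .
\]
Let $2m$ be the dimension of the symplectic factor of $M_1\otimes M_2$. Lemmas \ref{lem:tensor}(1) and \ref{lem:rules} give $0\in\Sigma(\g_{-1})$ if $M_2=0$ or $m\le\dim(W_2\otimes M_2)$. This leaves only $\g=S^2W$ with $\dim M_1=2m\ge4$. In that case put
\[
E=W_{-2}\oplus W_{-1}\oplus eW_{-2},\qquad
\mathfrak i=W_1W_{-2}\oplus S^2M_1\oplus S^2(eW_{-2})\oplus\bigoplus_{k>0}W_kW_{-k}\oplus\g_{>0}.
\]
The subspace $\mathfrak i$ is $G_e$-stable and contains $\g_{[e]}$. Let $I$ be its image in $V(e)$.

Up to a constant, $\omega(ab,cd)$ is the symmetrisation of $\langle a,c\rangle\langle eb,d\rangle$ in $a,b$ and in $c,d$. It follows that $\mathfrak i$ is orthogonal to $\mathfrak i\oplus M_1E$. Comparing degrees $-1$ and $0$ gives $\dim V(e)=2\dim I+\dim M_1E$. Hence $I^\perp/I=M_1\otimes E$, where $E$ carries the symmetric form $\langle e\,\cdot,\cdot\rangle$.

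Both $W_{>0}E$ and $M_1(M_1+W_{>0})$ lie in $\mathfrak i$. So $G_e$ acts on $I^\perp/I$ through $\Sp(M_1)\times\Or(E)$, with $E$ regarded as $W_{\ge-2}/(M_1+W_{>0})$. It fixes the non-zero element $\bar e\in\so(E)$ induced by $e$. If $m$ or $\dim E$ is even, we use Lemma \ref{lem:tensor}(1) or (2). Otherwise Lemma \ref{lem:tensor}(3) embeds $\so(E)$ in $\Q^0(M_1\otimes E)^{\Sp(M_1)}$, and the image of $\bar e$ is the required invariant.

\subsection{Elements of square zero}
To finish the proof of Proposition \ref{pro:class}, let $e^2=0$. Put $Y=M_2$, $J_0=J_0(Y)$ and $Z=\g_{-1}=Y\otimes M_1$. Define
\[
(r,t)=(\tfrac12\dim Y,\dim M_1)\ \text{ for }\so(W),\qquad (r,t)=(\dim Y,\tfrac12\dim M_1)\ \text{ for }\spp(W).
\]
We call $r$ the \emph{rank} of $Y$; it is the rank of the Jordan algebra $J(Y)$. By Lemma \ref{lem:tensor}(1),(2) and the exclusions in the proposition, we may assume that $r\ge2$ and that $t$ is odd.

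We have $\g_{-2}\simeq J(Y)$, and $V(e)$ is the space
\[
V_Y=J_0\oplus Z\oplus J_0^* .
\]
The Lie algebra of $U$ is generated by $\g_1\simeq Z$. Writing $\omega_y=\omega(y\,\cdot,\cdot)$ on $Z$, an element $b\in Z$ acts by
\begin{equation}\label{eq:act}
b\cdot(y,z,\eta)=\bigl(0,\ yb,\ y'\mapsto\omega_{y'}(z,b)\bigr).
\end{equation}
Put $H_1=\Gamma(M_1)\ltimes U$. This group is normalised by $\Gamma(Y)$, so we need an element of $\Q^0(V_Y)^{H_1}$ with non-zero $\Gamma(Y)$-average.

Fix a generator $\nu$ of $\det(J_0^*\oplus J_0^*)$. Let two copies of $J_0\oplus Z$ act on $\nu$ by exterior multiplication, and two more copies of $J_0$ by contraction. This gives a $\Gamma(Y)$-equivariant identification
\[
\Lambda(V_Y\oplus V_Y)\simeq\Lambda(Z^{\oplus2}\oplus J_0^{\oplus4})\subset\T(Y),
\]
under which $\Q^0(V_Y)$ consists of even elements.

Split $Y$ orthogonally as $Y_1\oplus\dots\oplus Y_s$, with $Y_1$ of rank $2$ or $3$ and the others of rank $2$. The annihilator $I\subset J_0^*$ of $\bigoplus J_0(Y_i)$ is fixed pointwise by $H_1$. By \eqref{eq:act}, $I^\perp/I=\bigoplus V_{Y_i}$, and $b$ acts on $V_{Y_i}$ through its component in $Y_i\otimes M_1$. So elements $w_i\in\Q^0(V_{Y_i})^{H_1}$, multiplied together with $\det(I\oplus I)$, give an element of $\Q^0(V_Y)^{H_1}$. Since $\nu$ is the product of the even elements $\nu_i$ and of $\det(I\oplus I)$, this element corresponds to $w_1\wedge\dots\wedge w_s\in\T(Y)$. By Lemma \ref{lem:glue}, the next two lemmas complete the proof.

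\begin{lemma}
If $r=2$ and $t$ is odd, then $\Q^0(V_Y)^{H_1}$ contains a regular element.
\end{lemma}
\begin{proof}
Unless $\g=\so(W)$ and $t=1$, Lemma \ref{lem:tensor} gives a non-zero $C$-invariant $w\in\Q^0(Z)$, and $w\wedge\nu$ is regular.

In the remaining case $Z=Y=\C^4$. The space $J_0=\C^5$ acts on it by Clifford multiplication, and the commutator identifies $\Lambda^2J_0$ with $\spp(Y)$. A null vector $v\in J_0\setminus\{0\}$ gives the Lagrangians
\[
\ell_v=\im v=\ker v\subset Z,\qquad L_v=\C v\oplus\ell_v\oplus\operatorname{Ann}(v)\subset V_Y .
\]
By \eqref{eq:act}, $L_v$ is $H_1$-stable, and the section $\sigma_v(L)=\det L_v\wedge\det L$ of $\OO(1)$ is $H_1$-invariant. Take null vectors with $(v_1,v_2)=1$, and put $w=\sigma_{v_1}\sigma_{v_2}$. For $\beta\in S^2J_0^*$, the value of $w$ at $\ell_v\oplus\operatorname{graph}\beta$ is a non-zero constant times
\begin{equation}\label{eq:val}
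(v_1,v)(v_2,v)\,\beta(v_1,v_1)\,\beta(v_2,v_2).
\end{equation}

Evaluation at these Lagrangians, followed by taking the part quadratic in $\beta$, is the tensor product of two maps. The first is a $\Gamma(Y)$-map from $\Lambda^4(Z^{\oplus2})$ to the traceless part $S^2_0J_0$ of $S^2J_0$. The second is a $\mathrm{GL}(J_0)$-map $\Lambda^4(J_0^{\oplus4})\to S^2S^2J_0$. Compose the second with
\[
S^2S^2J_0\to S^2\Lambda^2J_0\to S^2J_0,\qquad a^2\cdot c^2\mapsto(a\wedge c)^2\mapsto(a,a)c^2+(c,c)a^2-2(a,c)ac,
\]
and pair the result with the first. We obtain a $\Gamma(Y)$-invariant functional. By \eqref{eq:val}, its value on $w$ is a non-zero multiple of the square norm of the traceless part of $v_1v_2$, which is not zero.

The map to $S^2\Lambda^2J_0$ is $\mathrm{GL}(J_0)$-equivariant, so it is a combination of the maps $(X_i\wedge X_j)\cdot(X_k\wedge X_l)$. Thus the functional depends on the matrices only through products $X_iX_j$. By the first fundamental theorem it is a polynomial in even words.
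\end{proof}

\begin{lemma}
If $r=3$ and $t$ is odd, then $\Q^0(V_Y)^{H_1}$ contains a non-zero $\Gamma(Y)$-invariant.
\end{lemma}
\begin{proof}
The algebra $J(Y)$ is the complexification of the real symmetric, or quaternionic Hermitian, $3\times3$ matrices. This real form is stable under a maximal compact subgroup of $\Gamma(Y)$ containing $\mathrm{SO}(3)$, and the cubic norm $\det$ is real on it. The space $Z$ is an orthogonal sum of $t$ copies of a six-dimensional $J(Y)$-module $Z_1$, on which $\omega_y$ has Pfaffian $\det y$. The cone $\mathcal Y\subset J_0$ of elements of Jordan rank one is irreducible and spans $J_0$.

Put $k=(3t+1)/2$. Let $\mathcal R$ be the space of forms of degree $k$ on $J_0$, modulo those vanishing to order at least $(t+1)/2$ along $\mathcal Y$. It has a real structure, and a $\Gamma(Y)$-invariant quadratic form $B$ which is positive definite on real elements.

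Let $\mathrm{vol}$ be a volume form on $J_0$, and regard $y\in J_0$ as a linear form on $J_0^*$. Consider the $n$-form
\[
\alpha_y=\mathrm{vol}\wedge y\wedge\omega_y^{k-1}
\]
on $V_Y$. It is $\Gamma(M_1)$-invariant, and \eqref{eq:act} gives $b\cdot\alpha_y=\pm\frac1k\mathrm{vol}\wedge\iota_b(\omega_y^k)$. For $y\in\mathcal Y$ the form $\omega_y$ has rank $2t$. Hence $\omega_y^k$ vanishes to order at least $k-t=(t+1)/2$ along $\mathcal Y$. So $\alpha$ defines an $H_1$-invariant map $\Lambda^nV_Y\to\mathcal R$, which is $\Gamma(Y)$-equivariant up to sign. The quadric $L\mapsto B(\alpha(\det L))$ is therefore invariant. It remains to find $L$ for which $\alpha(\det L)$ is real and non-zero in $\mathcal R$.

Choose a Lagrangian $\langle z_1,z_2,z_3\rangle\subset Z_1$ such that $\pi(y)=\omega_y(z_1,z_2)$ is a non-zero linear form on $J_0$, and let $\bar\pi$ be its conjugate. Let $g\in\mathrm{SO}(3)$ be a cyclic permutation. Group the other copies of $Z_1$ in pairs, and take the Lagrangian $\{(z,igz)\}$ in each pair. Together these subspaces form a Lagrangian $\ell\subset Z$. Let $\phi:\ell\to J_0^*$ send $z_3$ to $\bar\pi$ and vanish on $z_1$, $z_2$ and the other summands. There is a Lagrangian $L$ which projects onto $J_0$ and meets $Z\oplus J_0^*$ in the graph of $\phi$. For a suitable generator of $\det L$,
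\begin{equation}\label{eq:real}
\alpha_y(\det L)=\pi(y)\bar\pi(y)\,q(y)^{(t-1)/2},\qquad q(y)=\det(y-g^{-1}yg).
\end{equation}
This polynomial is real.

Take $v=(1,i,0)$, choose $g$ so that $g^{-1}v=(0,1,i)$, and put $c=v\times g^{-1}v=(-1,-i,1)$. At $vv^T\in\mathcal Y$, the derivative of $q$ along a traceless symmetric matrix $\dot y$ is $\tr\bigl(\dot y\,((gc)(gc)^T-cc^T)\bigr)$. This is not identically zero, because $gc\ne\pm c$. So \eqref{eq:real} vanishes to order at most $(t-1)/2$ at a general point of $\mathcal Y$, and it is non-zero in $\mathcal R$.
\end{proof}

\subsection{Nilpotent elements in types $\ty E$, $\ty F$ and $\ty G$}
If $\g_{-1}=0$, we use Lemma \ref{lem:nil}(1). If $\dim\mathbb O\ge\frac23\dim\g$, we use Lemma \ref{lem:nil}(2), since $\dim U=\dim\g-\dim\mathbb O-\dim C$. The remaining orbits, apart from the minimal ones in $\ty G_2$ and $\ty F_4$, are listed in the two tables below. The data are taken from \cite[\S13.1]{Ca} and \cite[\S8.4]{CM}. For all these orbits $|C/C^\circ|\le2$, so we may work with $C^\circ$.

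In the first table each orbit is followed by its dimension and the type of $C^\circ$. In the left column $2\dim U\le\dim\mathbb O$. In the right column Lemma \ref{lem:split} applies to $\g_{-1}$.
\begin{center}\fbox{\begin{tabular}{l|l|l}
$\g$&Lemma \ref{lem:nil}(2)&Lemma \ref{lem:split}\\ \hline
$\ty G_2$&$\tilde A_1$ $(8,\ty A_1)$&\\
$\ty F_4$&$A_2+\tilde A_1$ $(34,\ty A_1)$&$\tilde A_1$ $(22,\ty A_3)$\\
$\ty E_6$&$A_2+A_1$ $(46,\ty A_2\ty T_1)$, $A_2+2A_1$ $(50,\ty A_1\ty T_1)$&$A_1$ $(22,\ty A_5)$, $2A_1$ $(32,\ty B_3\ty T_1)$\\
$\ty E_7$&$A_3$ $(84,\ty B_3\ty A_1)$&$A_1$ $(34,\ty D_6)$, $A_2+A_1$ $(76,\ty A_3\ty T_1)$\\
$\ty E_8$&$A_3$ $(148,\ty B_5)$, $A_2+3A_1$ $(154,\ty G_2\ty A_1)$,&$A_1$ $(58,\ty E_7)$, $2A_1$ $(92,\ty B_6)$,\\
&$2A_2+A_1$ $(162,\ty G_2\ty A_1)$, $A_3+A_1$ $(164,\ty B_3\ty A_1)$&$A_2+A_1$ $(136,\ty A_5)$
\end{tabular}}\end{center}

For the orbits in the second table, the weighted Dynkin diagram has label $1$ at the listed nodes, in Bourbaki's numbering, and $0$ elsewhere. This determines $\g_{-1}$ as a $\g_0$-module, which we restrict to $C^\circ$. Here $\Delta_k$ is a spin module of dimension $k$, and $\mathcal J_k$ is the simple Jordan algebra of rank three and dimension $k$.
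\begin{center}\fbox{\begin{tabular}{c|l|l|c|l|l}
&$\g$&orbit&nodes&$C^\circ$&$\g_{-1}$\\ \hline
(a)&$\ty F_4$&$A_1+\tilde A_1$&2&$\ty A_1\ty A_1$&$\C^2\otimes S^2\C^3$\\
&$\ty E_7$&$2A_1$&6&$\ty A_1\ty B_4$&$\C^2\otimes\Delta_{16}$\\
&$\ty E_7$&$A_2+2A_1$&4&$\ty A_1\ty A_1\ty A_1$&$\C^2\otimes(\C^3\otimes\C^4)$\\
&$\ty E_8$&$A_2+2A_1$&6&$\ty A_1\ty B_3$&$(\C^2\otimes\C^3)\otimes\Delta_8$\\ \hline
(b)&$\ty E_6$&$3A_1$&4&$\ty A_1\ty A_2$&$\C^2\otimes\mathcal J_9$\\
&$\ty E_7$&$(3A_1)'$&3&$\ty A_1\ty C_3$&$\C^2\otimes\mathcal J_{15}$\\
&$\ty E_8$&$3A_1$&7&$\ty A_1\ty F_4$&$\C^2\otimes\mathcal J_{27}$\\ \hline
(c)&$\ty E_7$&$4A_1$&2, 7&$\ty C_3$&$\Lambda^3_0\C^6\oplus\C^6\oplus\C^6$\\ \hline
(d)&$\ty E_8$&$4A_1$&2&$\ty C_4$&$\Lambda^3\C^8$
\end{tabular}}\end{center}
We show that $0\in\Sigma(\g_{-1})$ in each case.

(a) The module is $F\otimes E$, with $E$ orthogonal of dimension $6$, $16$, $12$ or $8$. Lemma \ref{lem:tensor}(1) applies.

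(b) Let $E$ be the Jordan algebra and $E'$ its traceless part. By Lemma \ref{lem:tensor}(3), we need a non-zero vector in $E_{[3,1]}$ fixed by the automorphisms of $E$. By the branching rule for orthogonal groups \cite{GW}, the restriction of $E_{[3,1]}$ to $\Or(E')$ contains the harmonic cubics $E'_{[3]}$. The cubic norm restricts to a non-zero invariant on $E'$. It is harmonic, because $E'$ has no invariant linear form.

(c) Let $V_1=\Lambda^3_0\C^6$, and let $P=\Lambda^7_0V_1$ be the primitive part of $\Lambda^7V_1$. For $h_1>h_2>h_3>0$ with $h_1\ne h_2+h_3$, the weight spaces of $V_1$ that are positive on $(h_1,h_2,h_3)$ span a Borel-stable Lagrangian. Its determinant has weight $(5,1,1)$ or $(3,3,3)$, according to the sign of $h_1-h_2-h_3$. So $P$ is reducible under $\Sp(\C^6)$, and $P\otimes P$ has at least two independent invariants.

As an $\Sp(V_1)$-module, $P\otimes P=\bigoplus_{j=0}^7\Q^j(V_1)$ \cite{KT}, and $\Q^7(V_1)=\C$. Hence $\Sigma(V_1)$ contains some $j\le6$. Since $\Sigma(\C^6\oplus\C^6)=\{0,\dots,6\}$, Lemma \ref{lem:rules}(3) applies.

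\subsection{The orbit $4A_1$ in type $\ty E_8$}
In case (d) put $Z=\Lambda^3\C^8$. We find a non-zero invariant in $\Lambda^{28}_0Z$, the space of sections of $\OO(1)$ on $\LG(Z)$. Its square is the required quadric.

The Lefschetz operators generate a unitary action of $\mathrm{SU}(2)$ on $\Lambda Z$, which commutes with the compact form $\Sp(4)$ of $\Sp(\C^8)$. Its fixed space is $\Lambda^{28}_0Z$. The involution $\mathrm{diag}(1^4,-1^4)\in\Sp(4)$ splits $Z$ into eigenspaces $Z_\pm$ of dimension $28$. Let $\nu$ be a unit vector in $\det Z_+$. It suffices to show that $\langle ug\nu,\nu\rangle$ has non-zero mean over $(u,g)\in\mathrm{SU}(2)\times\Sp(4)$.

The vector $\nu$ is fixed by $\Sp(2)\times\Sp(2)$. So we may take $g$ in the Cartan torus of the quaternionic Grassmannian, with double eigenvalues $e^{\pm i\alpha},e^{\pm i\beta}$ on $\C^8$. The restricted roots $\alpha\pm\beta$ have multiplicity $4$, and $2\alpha,2\beta$ have multiplicity $3$. In the variables $\xi=\cos2\alpha$ and $\eta=\cos2\beta$, the density is thus proportional to $(\xi-\eta)^4(1-\xi^2)(1-\eta^2)$ \cite[Ch.~I, \S5]{He}.

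The space $Z$ is an orthogonal sum of $14$ blocks $\C^2\otimes\langle e_+,e_-\rangle$, with $\C^2\otimes e_\pm\subset Z_\pm$, and $g$ rotates each plane $\langle e_+,e_-\rangle$ through an angle $\theta$. From the weights of $\Lambda^3\C^8$, the angles are $2\alpha\pm\beta$ and $\alpha\pm2\beta$, once each, and $\alpha$ and $\beta$, five times each. In a block, the factor of $\nu$ is the sum of two orthogonal vectors of equal length, corresponding to $e_+^2+e_-^2$ and $e_+^2-e_-^2$. The first is fixed by $g$ and has weight zero in a three-dimensional $\mathrm{SU}(2)$-module. The second is fixed by $\mathrm{SU}(2)$ and is rotated through $2\theta$ by $g$. So the block contributes $\frac12(\zeta+\cos2\theta)$, where $\zeta=\zeta(u)$ is uniformly distributed in $[-1,1]$.

Up to a positive factor, we must therefore average over $[-1,1]^3$ the polynomial
\[
\Phi=(\zeta+\xi)^5(\zeta+\eta)^5\,Q(\xi,\eta)\,Q(\eta,\xi)\,(\xi-\eta)^4(1-\xi^2)(1-\eta^2),
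\]
where $Q(\xi,\eta)=4\xi^4+4(\eta\zeta-1)\xi^2+(\zeta-\eta)^2$. It has integer coefficients and total degree $26$. Its degree is $17$ in $\xi$ and in $\eta$, and $14$ in $\zeta$. The prime $17$ thus enters the denominator of the mean only through monomials in which $\xi$ or $\eta$ has exponent $16$, and no monomial is of both kinds. The coefficient of $\xi^{16}$ is
\[
-4(1-\eta^2)(\zeta+\eta)^5\bigl((3+4\eta^2)\zeta-4\eta\bigr).
\]
Its mean in $\zeta$ is $-4(1-\eta^2)\bigl(\frac37+\frac{18}7\eta^2-\frac13\eta^4+\frac83\eta^6\bigr)$. The mean of this in $\eta$ is
\[
-4\Bigl(\frac27+\frac{12}{35}-\frac2{105}+\frac{16}{189}\Bigr)=-4\cdot\frac{656}{945}.
\]
By symmetry, the mean of $\Phi$ is $-\frac{8\cdot656}{17\cdot945}$ plus a fraction with denominator prime to $17$. Since $17$ does not divide $656$, it is not zero.

\subsection{Non-nilpotent elements}
Let $x=s+e$ be the Jordan decomposition, with $s\ne0$. Let $\fl=\g_s$, and let $\fn$ be the nilradical of a parabolic subalgebra with Levi factor $\fl$. There is a $G_x$-stable orthogonal decomposition
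\[
V(x)=\fl/\fl_e\oplus(\fn\oplus\fn^*).
\]
By Lemma \ref{lem:rules}(2),(3), it suffices to find $j\in\Sigma(\fl/\fl_e)$ with $j\le\dim\fn$. By Lemma \ref{lem:nil}(1), we always have $\frac12\dim\fl_{-1}\in\Sigma(\fl/\fl_e)$.

The exceptional algebras have $6,24,36,63,120$ positive roots, and their proper Levi subalgebras have at most $1,9,20,36,63$ respectively. Since $\dim\fl_{-1}$ is at most the number of positive roots of $\fl$, we get $\frac12\dim\fl_{-1}\le\dim\fn$.

In the classical types we treat the factors of $\fl$ separately and add the resulting values of $j$. A general linear factor contributes $0$, by Subsection \ref{ss:class}. In $\so(W)$ and $\spp(W)$ there is one further factor, the isometry algebra of $\ker s$. By Proposition \ref{pro:class} it also contributes $0$, unless $e|_{\ker s}$ has an excluded Jordan type. In that case it contributes $t\le\dim\ker s$. Finally $\dim\ker s\le\dim\fn$, since $\fn$ contains the tensor product of $\ker s$ with another eigenspace of $s$. This proves Theorem \ref{thm:alg}. \qed

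\section{Further discussion}\label{sec:further}

\subsection{Sharpness}
We prove the last sentence of Theorem \ref{thm:main}. Let $M$ be the projectivised orbit of a nilpotent element $e$. If $\g_{-1}=0$, then the part of $V(e)$ of non-negative degree is an invariant Lagrangian. The Lagrangians meeting it form an invariant hyperplane section, so $d(M,G)=1$.

Now let $e$ lie in the orbit $\tilde A_1$ of $\ty G_2$, so that $\dim M=7$. Here $C=\mathrm{SL}_2$, and $\langle e,h,f\rangle^\perp$ is the sum of the Lie algebra of $C$ and of $\C^2\otimes S^3\C^2$. Thus $-1\in C$ acts on the six-dimensional space $V(e)$ as $-1$, and it also acts on $\Lambda^3V(e)$ as $-1$. As $C$ has no non-trivial characters, no hyperplane section is invariant. Hence $d(M,G)=2$.

\subsection{Arbitrary Lie groups}
\begin{proof}[Proof of Proposition \ref{pro:any}]
Let $I\subset\CC_o$ be a maximal $H$-stable isotropic subspace. Every submodule of $I^\perp/I$ is non-degenerate, so $I^\perp/I$ is an orthogonal sum of irreducible modules. By Lie's theorem, the radical of $H$ acts on each of them by a character. The square of each character is the conformal factor, so the characters agree, the radical being connected. Lemma \ref{lem:split}, applied to the Levi factor, now gives an $H$-stable line in $\Q^0(I^\perp/I)$, and hence one in $\Q^0(\CC_o)$.
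\end{proof}

\subsection{Cubic equations in type $\ty E$}
\begin{proof}[Proof of Proposition \ref{pro:cubic}]
Here $V(e)=\g_{-1}$, and $C$ has type $\ty A_5$, $\ty D_6$ or $\ty E_7$. We use $K$, $L_0$ and $\nu$ from the proof of Lemma \ref{lem:split}. Let $\varpi$ be the fundamental weight $\varpi_3$, $\varpi_1$ or $\varpi_5$ respectively; its square length is $\frac32$, $1$ or $\frac{15}2$. The corresponding coweight has eigenvalues $\pm\frac12,\pm\frac32,\pm\frac52$ on $\g_{-1}$, with multiplicities $(9,1,0)$, $(16,0,0)$ or $(15,10,3)$. The positive eigenspaces span a real Borel-stable Lagrangian $L_1$, and $\det L_1$ has weight $4\varpi$, $8\varpi$ or $4\varpi$. Write this weight as $4\mu$. The irreducible module $V_\mu$ is self-dual.

The wedge product with the submodule generated by $\det L_1$ defines an equivariant map $\pi:\Lambda^n\g_{-1}\to V_{4\mu}\subset S^4V_\mu$. The Lagrangian $L_0$ is transverse to every real Lagrangian, so $\pi(\nu)$ is a non-zero $K$-fixed vector. By the Iwasawa decomposition it is a multiple of $\int_K(kv)^4dk$, where $v\in V_\mu$ is a real highest weight vector.

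The formula $T(a^4,b^4,c^4)=(a,b)^2(b,c)^2(c,a)^2$ defines an invariant symmetric trilinear form on $S^4V_\mu$. Its value on three copies of $\int_K(kv)^4dk$ is the integral of a non-negative function that is not identically zero. So $T$ and $\pi$ give a non-zero $C$-invariant section of $\OO(3)$, and hence an invariant divisor of degree $3$.

The components of this divisor are invariant, because $G$ is connected. None has degree $1$, by \cite[Theorem 1]{AGMM}, so the divisor is irreducible. Sums of copies of it and of the quadric give every degree $d\ge2$.
\end{proof}

\section{Explicit invariant PDEs}\label{sec:pde}
The quadric obtained from $N=\ad x$ in Lemma \ref{lem:rules}(2) has a simple coordinate form. Choose Darboux coordinates $(x^i,u,u_i)$ and a local section $\sigma$ of $G\to M$. Put $X=\mathrm{Ad}_\sigma x$, a $\g$-valued function of these coordinates. Since $\omega(N\xi,\eta)=\pm([\xi,x],[\eta,x])$, the equation is
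\[
\det\bigl((D_iX,D_jX)\bigr)_{i,j=1}^n=0,\qquad D_i=\partial_{x^i}+u_i\partial_u+\sum_ju_{ij}\partial_{u_j}.
\]
Its solutions are the Legendrian submanifolds on which the pull-back of the Killing form is degenerate. The equation is non-trivial whenever $2\rk(\ad x)^2\ge\rk\ad x$. This holds for all semisimple $x$, and for all orbits of dimension at least $\frac23\dim\g$. It also holds for the orbit $\tilde A_1$ of $\ty G_2$, where the equation has the lowest possible degree.

\end{document}
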